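\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{Proof}{\noindent{\sl Proof}\ }{\ $\diamondsuit$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\begin{document}
\title{On the order of vanishing modulo $p$ of the derivative of the Iwasawa power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a prime $p\geq 5$. Each of the $(p-3)/2$ non-trivial even characters $\theta$ of ${\rm Gal}(\Q(\mu_p)/\Q)$ gives a power series $f(T,\theta)\in\Z_p[[T]]$ such that $f((1+p)^s-1,\theta)=L_p(s,\theta)$ (see \cite{WAS}). Write $\lambda(\theta)$ and $\lambda'(\theta)$ for the orders of vanishing at $T=0$ of the reductions modulo $p$ of $f(T,\theta)$ and $f'(T,\theta)$. Clearly:
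$$\lambda(\theta)\leq\lambda'(\theta)+1.$$
The finiteness of $\lambda(\theta)$ is the theorem of Ferrero and Washington \cite{FER}. Angl\`es \cite{AN1} showed that $f'(T,\theta)\not\equiv0\pmod p$, that is, $\lambda'(\theta)$ is finite too. Sun \cite{SUN} extended this to higher derivatives, and Angl\`es and Ranieri \cite{AR} proved that the series $f(T,\theta)$ are linearly independent modulo $p$.

These statements are qualitative. Although one expects $\lambda(\theta)<p$, the general estimates are much larger. Improving on Rosenberg \cite{ROS}, Angl\`es \cite{AN2} obtained $\lambda(\theta)<(\frac{p-1}2)^{\varphi(p-1)}$, which Jin and Lee \cite{JL} have recently sharpened to:
$$\lambda(\theta)<\Big(\frac{(p-1)^2}{4\varphi(p-1)}\Big)^{\varphi(p-1)/2}.$$
The size of the relative class number (\cite{WAS}, Theorem 4.20) also shows that $\lambda(\theta)=0$ with at most $(\frac14+o(1))p$ exceptions. This classical argument deals with half of the characters and gives no information on the other half.

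In this paper we make the theorem of \cite{AN1} quantitative, and we go beyond one half. We prove that, uniformly for $1\leq n\leq p$ (Theorem \ref{Main}):
$$\#\{\theta\mid\lambda'(\theta)\geq p^n\}\leq\frac p4\Big(1-\frac{\log n}{\log p}\Big)+O\Big(\frac{p\log\log p}{\log p}\Big).$$
Hence, as $p\to\infty$:
\begin{itemize}
\item[-] $\lambda'(\theta)<p$ for a proportion at least $\frac12-o(1)$ of the characters;
\item[-] for $0<\alpha<1$, $\lambda'(\theta)<\exp(p^\alpha)$ for a proportion at least $\frac{1+\alpha}2-o(1)$;
\item[-] for every $A>0$, $\lambda'(\theta)<\exp(p/(\log p)^A)$ for almost all the characters.
\end{itemize}
The same bounds, increased by one, hold for $\lambda(\theta)$. We complete this by an estimate without exceptions (Theorem \ref{All}): there is an absolute constant $C$ such that, for all $p$ and all $\theta$,
$$\lambda'(\theta)<C^{\varphi(p-1)}.$$
We do not obtain a bound $\exp(o(p))$ valid for all $p$ and all $\theta$, but such a bound does follow for the geometric mean (Corollary \ref{Mean}).

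The characters for which $\lambda'(\theta)$ is large correspond to prime ideals dividing certain Stickelberger sums. Taking the norm of one non-zero sum leads to the proportion one half. For modular symbols, this norm argument is used by Geng and Zhai \cite{GZ} and by Pa\c sol and \c Turca\c s \cite{PT}. We show instead that the sums take many distinct values, so that the ideal containing them has many short vectors. The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS} then forces this ideal to have a small norm.

\section{Notations}

The symbol $\log$ denotes the real logarithm. Unless otherwise indicated, the constants implied by $O$, $\ll$ and ``$p$ large'' are absolute.

Set $\Delta=\mu_{p-1}\subset\Z_p^*$ and $\widehat\Delta={\rm Hom}(\Delta,\Z_p^*)$, and let $\omega\in\widehat\Delta$ be the inclusion. Characters of $\Delta$ are identified with Dirichlet characters modulo $p$. The letter $\theta$ always denotes a non-trivial even element of $\widehat\Delta$.

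For $y\in\Q_p$, let $\{y\}$ be the element of $\Z[1/p]\cap[0,1)$ congruent to $y$ modulo $\Z_p$. For a complex or $p$-adic character $\chi$ of $\Delta$, define the Stickelberger sum:
$$S(\chi,y)=\sum_{\eta\in\Delta}\chi(\eta)\{\eta y\}.$$
If $\chi\in\widehat\Delta$, then $S(\chi,y)\equiv y\sum_\eta\chi(\eta)\eta\pmod{\Z_p}$. Thus:
\begin{equation}\label{int}
S(\chi,y)\in\Z_p\ \text{ if }\chi\neq\omega^{-1},\qquad S(\omega^{-1},y)\in(p-1)y+\Z_p.
\end{equation}
For $n\geq1$ and $x\in\Q_p\setminus p^{-n}\Z_p$, let $\mathcal B(x,n)$ be the set of odd $\chi\in\widehat\Delta$, $\chi\neq\omega^{-1}$, such that:
$$\forall y\in x+p^{-n}\Z_p,\quad S(\chi,y)\equiv0\pmod p.$$

Let $\mathcal D$ be the set of orders of the odd characters of $\Delta$. Characters of the same order have the same parity, so $\sum_{d\in\mathcal D}\varphi(d)=(p-1)/2$. For $d\in\mathcal D$, set:\par
\noindent - $K_d=\Q(\mu_d)\subset\mathbb C$,\par
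\noindent - $\kappa_d=(p-1)/\varphi(d)$,\par
\noindent - $\epsilon_d=1$ if $d=p-1$, and $\epsilon_d=0$ otherwise,\par
\noindent - $\|z\|^2=\sum_\sigma|\sigma(z)|^2$ for $z\in K_d$, where $\sigma$ runs through ${\rm Gal}(K_d/\Q)$.\par
\noindent Let $\psi$ be a complex character of $\Delta$ of order $d$. By orthogonality of characters:
\begin{equation}\label{bessel}
\Big\|\sum_{\eta\in\Delta}a_\eta\psi(\eta)\Big\|\leq p-1\qquad\text{if }a_\eta\in\Q,\ |a_\eta|\leq1.
\end{equation}
The prime $p$ splits completely in $K_d$. The embeddings $\iota:K_d\to\Q_p$ correspond bijectively to the primes above $p$, and also to the characters $\chi=\iota\circ\psi\in\widehat\Delta$ of order $d$. We write $\mathfrak p_\chi$ for the prime attached to $\chi$. Note that $\iota(S(\psi,y))=S(\chi,y)$, and that $S(\psi,y)$ is integral outside $p$.

We will need two elementary estimates. Separating the primes $\ell\leq\log p$ from the others, we get:
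\begin{equation}\label{mertens}
\sum_{\ell\mid p-1,\ \ell\text{ prime}}\frac{\log\ell}{\ell-1}\leq\log\log p+O(1).
\end{equation}
The sum $\sum_{d\mid p-1}\varphi(d)\log\frac{p-1}d=\sum_{i=1}^{p-1}\log\gcd(i,p-1)$ is at most $p-1$ times the left side of (\ref{mertens}). Since $d/\varphi(d)\ll\log p$, we deduce:
\begin{equation}\label{kappa}
\sum_{d\in\mathcal D}\varphi(d)\log\kappa_d\ll p\log\log p.
\end{equation}

\section{Values of Stickelberger sums}

Fix $n\geq1$ and $x\in\Q_p\setminus p^{-n}\Z_p$, and set $N=p^n$. For complex functions on $\Z/N\Z$, set $\langle F,G\rangle=\frac1N\sum_bF(b)\overline{G(b)}$ and $\|F\|_2^2=\langle F,F\rangle$. For $\eta\in\Delta$, let:
$$e_\eta(b)=\exp(2i\pi\{\eta b/N\}),\qquad h_\eta(b)=\{\eta(x+b/N)\}.$$
Write $\{\eta x\}=s_\eta+t_\eta/N$ with $t_\eta\in\Z$ and $0<s_\eta<1/N$. Then:
\begin{equation}\label{h}
h_\eta(b)=s_\eta+\Big\{\frac{t_\eta+\eta b}N\Big\},\qquad h_{-\eta}=1-h_\eta.
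\end{equation}

A subset $D$ of $\Delta$ is called dissociated if no non-trivial sum $\sum_{\delta\in D}a_\delta\delta$ with $a_\delta\in\{0,\pm1\}$ is divisible by $N$. For a prime modulus, lower bounds of the following kind appear in \cite{SHK}.

\begin{Lemma}\label{Diss}
If $n\leq2\varphi(p-1)$, there is a dissociated set with at least $n/2$ elements.
\end{Lemma}
\begin{Proof}
Let $D$ be a maximal dissociated set and let $r=|D|\geq1$. We may suppose that $r<\varphi(p-1)$. By maximality, for each $\eta\in\Delta$ there is $v(\eta)\in\{0,\pm1\}^D$ such that:
$$\eta\equiv\sum_{\delta\in D}v(\eta)_\delta\,\delta\pmod N.$$
For $\eta\in D$ we take the corresponding basis vector. Then $v$ extends to a linear surjection $v:\Z[\Delta]\to\Z^D$. Let $\rho:\Q[\Delta]\to\Q_p$ be the ring morphism $[\eta]\mapsto\eta$, and let $I$ be the ideal $\Z[\Delta]\cap\rho^{-1}(N\Z_p)$ of $\Z[\Delta]$. Then $v(I)$ is contained in
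$$M=\Big\{a\in\Z^D\ \Big|\ \sum_\delta a_\delta\delta\equiv0\pmod N\Big\},$$
which has index $N$ in $\Z^D$.

The image of $\rho$ is a field of degree $\varphi(p-1)>r$. So, for some $\eta$, the element $\beta=[\eta]-\sum_\delta v(\eta)_\delta[\delta]$ of $I$ satisfies $\rho(\beta)\neq0$. The kernel of $\rho$ is spanned by the sums over the cosets of the subgroups of prime order, because a complex character kills all these sums exactly when it is injective. Therefore these sums, together with the elements $[\xi]\beta$ for $\xi\in\Delta$, span $\Q[\Delta]$.

Each of these generators lies in $I$ and is a signed sum of at most $p$ group elements. Applying $v$, we find $r$ independent vectors of $M$ of Euclidean length at most $p\sqrt r\leq p^2$. Hadamard's inequality gives $N\leq p^{2r}$.
\end{Proof}

The next statement is a form of Chang's lemma \cite{CHA}. We include the usual proof by Riesz products.

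\begin{Lemma}\label{Chang}
Consider a partition of $\Z/N\Z$ into $V$ non-empty sets, and let $P$ be the orthogonal projection on the functions which are constant on each of them. If $D$ is dissociated, then:
$$\sum_{\delta\in D}\|Pe_\delta\|_2^2\leq2\log V.$$
\end{Lemma}
\begin{Proof}
Let $A$ be one of the sets and let $z_\delta$ be the mean of $e_\delta$ on $A$. Set $Z_A=\sum_\delta|z_\delta|^2$ and $F={\rm Re}\sum_\delta\overline{z_\delta}e_\delta$. The mean of $F$ on $A$ is $Z_A$.

Apply the inequality $\exp(ty)\leq\cosh t+y\sinh t$, valid for $|y|\leq1$, to each factor of $\exp(F)$, with $t=|z_\delta|$, and expand the product. Since $D$ is dissociated, only the constant term contributes to the mean on $\Z/N\Z$. By convexity we obtain:
$$\frac{|A|}N\exp(Z_A)\leq\frac1N\sum_b\exp(F(b))\leq\prod_\delta\cosh|z_\delta|\leq\exp(Z_A/2).$$
Thus:
$$\sum_\delta\|Pe_\delta\|_2^2=\sum_A\frac{|A|}NZ_A\leq2\sum_A\frac{|A|}N\log\frac N{|A|}\leq2\log V,$$
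the last step by concavity of the logarithm.
\end{Proof}

Correlation with additive characters and averaging over a Galois orbit serve in \cite{PT} to find one small non-zero value. Here we use them to find many values.

\begin{Proposition}\label{Many}
Let $\psi$ be a complex character of $\Delta$ of order $d\in\mathcal D$. Suppose that $400\kappa_d(\log p)^2\leq n\leq2\varphi(p-1)$. Then the number $V$ of values taken by $S(\psi,y)$ for $y\in x+p^{-n}\Z_p$ satisfies:
$$\log V\geq\frac n{144\,\kappa_d^2}.$$
\end{Proposition}
\begin{Proof}
Set $q=\varphi(d)$, $z(b)=S(\psi,x+b/N)$ and $c(\xi)=Tr_{K_d/\Q}(\psi(\xi))$. For $\eta\in\Delta$, let:
$$u_\eta(b)=Tr_{K_d/\Q}\big(\psi(\eta)^{-1}z(b)\big)=\sum_{\xi\in\Delta}c(\xi)h_{\xi\eta}(b).$$
We first show that:
\begin{equation}\label{corr}
|\langle u_\eta,e_\eta\rangle|\geq q/6.
\end{equation}
For $\xi\in\Delta$, let $j=j(\xi)$ be the integer such that $j\equiv\xi^{-1}\pmod N$ and $|j|<N/2$. These integers are distinct and non-zero. We have $\sum_{u=0}^{N-1}u\zeta^u=N/(\zeta-1)$ for every $N$th root of unity $\zeta\neq1$. So (\ref{h}) gives:
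$$|\langle h_{\xi\eta},e_\eta\rangle|=\frac1{2N\sin(\pi|j|/N)}\in\Big[\frac1{2\pi|j|},\frac1{4|j|}\Big].$$
The terms $\xi=\pm1$ of $u_\eta$ add up to $q(2h_\eta-1)$, so their contribution has modulus at least $q/\pi$. The terms with $|j|>p^2$ contribute at most $q/(4p)\leq q/20$.

Now suppose that $2\leq|j|\leq p^2$. Let $t$ be the order of $\xi$ and $o$ that of $\psi(\xi)$. Then $t\leq o(p-1)/d\leq o\kappa_d$. Since $p^n$ divides the non-zero integer $j^t-1$, we have $n\leq2t$. Therefore:
$$\varphi(o)\geq\sqrt{o/2}\geq\sqrt{n/(4\kappa_d)}\geq10\log p.$$
As $|c(\xi)|\leq q/\varphi(o)$, these terms contribute at most
$$\frac q{10\log p}\sum_{2\leq|j|\leq p^2}\frac1{4|j|}\leq\frac q{10}.$$
Since $\frac1\pi-\frac1{20}-\frac1{10}>\frac16$, this proves (\ref{corr}).

Let $P$ be the projection attached to the level sets of $z$, so that $Pu_\eta=u_\eta$. By orthogonality of characters and (\ref{bessel}):
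$$\sum_\eta u_\eta(b)^2=(p-1)\|z(b)\|^2\leq(p-1)^3.$$
The Cauchy--Schwarz inequality now gives:
$$\frac{(p-1)^2q^2}{36}\leq\Big(\sum_\eta|\langle u_\eta,Pe_\eta\rangle|\Big)^2\leq(p-1)^3\sum_\eta\|Pe_\eta\|_2^2.$$
Take $D$ as in Lemma \ref{Diss}. All the sets $\xi D$, $\xi\in\Delta$, are dissociated. Averaging Lemma \ref{Chang} over them, we get:
$$2\log V\geq\frac{|D|}{p-1}\sum_\eta\|Pe_\eta\|_2^2\geq\frac n2\cdot\frac1{36\kappa_d^2},$$
which is the required bound.
\end{Proof}

For small $n$, one non-zero value will be enough.

\begin{Lemma}\label{One}
Let $p$ be large and let $\psi$ be an odd complex character of $\Delta$. There is an integer $a$ such that $a\equiv1\pmod p$, $a\not\equiv1\pmod{p^2}$ and $S(\psi,a/p^2)\neq0$.
\end{Lemma}
\begin{Proof}
Let $\rho$ be a Dirichlet character of conductor $p^2$ and order $p$. With $a$ running through $1,1+p,\dots,1+(p-1)p$, the generalized Bernoulli numbers are:
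$$B_{1,\psi}=\sum_aS(\psi,a/p^2),\qquad B_{1,\psi\rho}=\sum_a\rho(a)S(\psi,a/p^2).$$
If the Lemma were false, they would be equal. But $\psi\rho$ is not real, so the classical estimates for $L(1,\cdot)$ (\cite{MV}, Lemma 10.15 and Theorem 11.4) give:
$$|B_{1,\psi}|=\frac{\sqrt p}\pi|L(1,\psi)|\ll\sqrt p\log p,\qquad|B_{1,\psi\rho}|=\frac p\pi|L(1,\psi\rho)|\gg\frac p{\log p}.$$
This is a contradiction for large $p$.
\end{Proof}

\section{Divisibility of Stickelberger sums}

The reverse Minkowski theorem (\cite{RS}, Theorem 1.2) is the following statement. Let $M$ be a Euclidean lattice of rank $q$ whose non-zero sublattices, of any rank, all have covolume at least $1$. Then:
\begin{equation}\label{RM}
\sum_{z\in M}\exp(-\pi t^2\|z\|^2)\leq\frac32,\qquad\text{where }t=10(\log q+2).
\end{equation}

\begin{Lemma}\label{Ideal}
Let $d\in\mathcal D$ and let $\mathfrak a$ be a fractional ideal of $K_d$. The number of $z\in\mathfrak a$ with $\|z\|\leq p$ is at most
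$$\frac32\exp\Big(O\big(\kappa_d\,p\,(\log p)^3\,({\rm N}\mathfrak a)^{-2/\varphi(d)}\big)\Big).$$
\end{Lemma}
\begin{Proof}
Set $q=\varphi(d)$ and write $\det$ for the covolume. Let $\delta$ be the minimum of $\det(M)^{1/{\rm rk}M}$ over the non-zero sublattices $M$ of $\mathfrak a$. We compute it by the standard argument of Stuhler and Grayson (see \cite{GRA}). Because
$$\det(M_1+M_2)\det(M_1\cap M_2)\leq\det(M_1)\det(M_2),$$
a sum of minimizing sublattices is minimizing. The group $\mu_d$ acts on $\mathfrak a$ by isometries, so some minimizing sublattice is stable under $\mu_d$. This sublattice is a non-zero fractional ideal contained in $\mathfrak a$, and hence has rank $q$. Therefore $\delta=\det(\mathfrak a)^{1/q}$. By the discriminant formula for $K_d$ and (\ref{mertens}):
$$\delta^2=({\rm N}\mathfrak a)^{2/q}\,d\prod_{\ell\mid d}\ell^{-1/(\ell-1)}\gg({\rm N}\mathfrak a)^{2/q}\frac p{\kappa_d\log p}.$$
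Applying (\ref{RM}) to $\delta^{-1}\mathfrak a$, we see that the number to be estimated is at most $\frac32\exp(\pi t^2p^2/\delta^2)$, with $t\ll\log p$.
\end{Proof}

For $d\in\mathcal D$ and $1\leq n\leq p$, set:
$$R_d(n)=\frac{\varphi(d)}{2\log p}\log\Big(\frac{C_0\,\kappa_d^3\,p\,(\log p)^3}n\Big)+2n\epsilon_d,$$
where $C_0$ is a sufficiently large absolute constant. By (\ref{kappa}), for $n\leq p/\log p$ we have:
\begin{equation}\label{sumR}
\sum_{d\in\mathcal D}R_d(n)\leq\frac p4\Big(1-\frac{\log n}{\log p}\Big)+O\Big(\frac{p\log\log p}{\log p}\Big).
\end{equation}

\begin{Proposition}\label{Orbit}
Let $p$ be large, let $d\in\mathcal D$, and suppose that
$$400\kappa_d^2(\log p)^2\leq n\leq p/\log p.$$
For every $x\in\Q_p\setminus p^{-n}\Z_p$, the set $\mathcal B(x,n)$ contains at most $R_d(n)$ characters of order $d$.
\end{Proposition}
\begin{Proof}
Let $E$ be the number of these characters, and let $\psi$ be a complex character of order $d$. Let $\mathfrak a$ be the product of the $E$ corresponding primes $\mathfrak p_\chi$, multiplied by $\mathfrak p_{\omega^{-1}}^{-n}$ if $d=p-1$. Thus ${\rm N}\mathfrak a=p^{E-n\epsilon_d}$.

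By (\ref{int}) and (\ref{bessel}), for all $y\in x+p^{-n}\Z_p$ we have:
$$S(\psi,y)-S(\psi,x)\in\mathfrak a,\qquad\|S(\psi,y)-S(\psi,x)\|\leq p.$$
As $p$ is large, $n\leq2\varphi(p-1)$. By Proposition \ref{Many}, the number $V$ of these differences satisfies $\log V\geq n/(144\kappa_d^2)\geq1$. Lemma \ref{Ideal} gives:
$$\frac n{288\kappa_d^2}\leq\log\frac{2V}3\ll\kappa_d\,p\,(\log p)^3\,p^{-2(E-n\epsilon_d)/\varphi(d)}.$$
Taking logarithms, we obtain $E\leq R_d(n)$.
\end{Proof}

We now show that $\mathcal B(x,n)$ is empty for larger $n$. As in \cite{FER}, the point is to isolate one pair $\pm\eta$. As in \cite{ROS} and \cite{AN2}, we clear denominators, but we use only about $\log p$ factors to do so.

We will need Stewart's estimate in the uniform version of Bilu, Gun and Hong (\cite{BGH}, Theorem 1.4). If $p\geq\exp(80000)$ and $u,v$ are non-zero integers with $v/u\neq\pm1$, then:
\begin{equation}\label{stewart}
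v_p\big((v/u)^{p-1}-1\big)\leq p\exp\Big(-0.002\frac{\log p}{\log\log p}\Big)\log\max(|u|,|v|)\,\log p.
\end{equation}

\begin{Proposition}\label{Empty}
Let $p$ be large and $n\geq50\varphi(p-1)/\log p$. Then $\mathcal B(x,n)$ is empty for every $x\in\Q_p\setminus p^{-n}\Z_p$.
\end{Proposition}
\begin{Proof}
Set $N=p^n$ and $g=\lfloor\frac12\log p\rfloor$, so that $g\geq2$ and $2^g\leq p$. Write $|a|_N$ for the smallest absolute value of an integer congruent to $a$ modulo $N$.

\noindent i) {\sl Choice of the differences.} Write $p-1=QR$, where $Q$ is the largest prime power dividing $p-1$. Since $p-1\leq{\rm lcm}(1,\dots,Q)\leq4^Q$, we have $Q\geq g$. Split $\mu_Q$ into sets $A_1,\dots,A_g$, each with at most $2Q/g$ elements.

There is a set $W\subset\mu_R$ with $\varphi(R)$ elements such that every element of $\mu_R$ is a combination of elements of $W$ with coefficients $0,\pm1$. Indeed, take the power basis when $R$ is a prime power, and products of such bases in general. Note that $|A_jW|\leq4\varphi(p-1)/g$.

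There are $p^{n-3}$ multiples of $p^3$ in $\Z/N\Z$, and $n-3>24\varphi(p-1)/g$. By the box principle, there is a non-zero multiple $b_j$ of $p^3$ in $\Z/N\Z$ such that $|\xi b_j|_N\leq N/p^6$ for all $\xi\in A_jW$. Hence:
\begin{equation}\label{small}
\forall\eta\in A_j\mu_R,\quad|\eta b_j|_N\leq N/p^5.
\end{equation}
The sets $A_j\mu_R$ cover $\Delta$.

\noindent ii) {\sl The differenced functions.} Set $\nabla_aF(b)=F(b)-F(b-a)$ and $F_\eta=\nabla_{b_1}\cdots\nabla_{b_g}h_\eta$. By (\ref{h}), we have $F_{-\eta}=-F_\eta$ and $F_\eta(b)=G_\eta(t_\eta+\eta b)$, where $G_\eta$ is obtained by applying $\nabla_{\eta b_1}\cdots\nabla_{\eta b_g}$ to $u\mapsto\{u/N\}$.

Let $k_j\equiv\eta b_j\pmod N$ with $0<|k_j|<N/2$. In $\Q[X]/(X^N-1)$ we have $(1-X)\sum_u\{u/N\}X^u=\frac1N\sum_uX^u-1$. As $g\geq2$, it follows that:
$$\sum_{u\bmod N}G_\eta(u)X^u\equiv-\frac{\prod_{j=1}^g(1-X^{k_j})}{1-X}\pmod{X^N-1}.$$
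The right side is a Laurent polynomial with integer coefficients. Modulo $p$, its order at $X=1$ is $\sum_jp^{v_p(k_j)}-1<gN/p<N$. Thus the set
$$U_\eta=\{u\in\Z/N\Z\mid G_\eta(u)\not\equiv0\pmod p\}$$
is not empty. By (\ref{small}), it has at most $2^gN/p^5\leq N/p^4$ elements. Multiplying by $1-X$, we see that $G_\eta(u)\neq G_\eta(u-1)$ for at most $2^g$ values of $u$, all divisible by $p^3$. So $U_\eta$ is a union of at most $p$ maximal arcs of consecutive residues, each of length between $p^3$ and $N/p^4$.

\noindent iii) {\sl Conclusion.} Suppose that $\chi\in\mathcal B(x,n)$. Then $\sum_\eta\chi(\eta)F_\eta(b)\equiv0\pmod p$ for all $b$, and the terms $\eta$ and $-\eta$ are equal. Among all the arcs above, let $I\subset U_{\eta_0}$ have the greatest length $m$. For each of the $m$ values of $b$ with $t_{\eta_0}+\eta_0b\in I$, some $\eta\neq\pm\eta_0$ must satisfy $F_\eta(b)\not\equiv0\pmod p$. Hence there exist $\eta\neq\pm\eta_0$ and an arc $J$ of $U_\eta$ such that
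$$t_{\eta_0}+\eta_0b\in I\quad\text{and}\quad t_\eta+\eta b\in J$$
for $k\geq m/p^2\geq p$ values of $b$. Recording the positions in $I$ and $J$, we get $k$ distinct points of $[0,m)^2$. They lie in one coset of the lattice $\{(u,v)\in\Z^2\mid\eta_0v\equiv\eta u\pmod N\}$, which has index $N$.

If these points are not collinear, their convex hull splits into at least $k-2\geq k/2$ triangles with vertices among them, each of area at least $N/2$. Then $m^2\geq mN/(4p^2)$, which contradicts $m\leq N/p^4$.

So the points are collinear, and two of them differ by a non-zero vector $(u,v)$ with $|u|,|v|\leq m/(k-1)\leq2p^2$. As $N>2p^2$, both $u$ and $v$ are non-zero, and:
$$v/u\equiv\eta/\eta_0\pmod{p^{n-2}}.$$
Thus $v/u\neq\pm1$ and $v_p((v/u)^{p-1}-1)\geq n-2\gg p/(\log p)^2$. For large $p$, this contradicts (\ref{stewart}).
\end{Proof}

\section{$p$-adic L-functions}

For $k\geq1$, let $\lambda_k(\theta)$ be the order of vanishing at $T=0$ of the reduction modulo $p$ of $f^{(k)}(T,\theta)/k!$. In particular $\lambda_1(\theta)=\lambda'(\theta)$.

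\begin{Lemma}\label{Link}
Set $\chi=\theta\omega^{-1}$.\par
\noindent i) Let $n\geq1$ and $1\leq k<p^s$. If $\lambda_k(\theta)\geq p^{n+s}$, then $\chi\in\mathcal B(x,n)$ for $x=(1+p)^{-k}p^{-n-s-1}$.\par
\noindent ii) If $\lambda'(\theta)\geq p$, then $S(\chi,a/p^2)\equiv0\pmod p$ whenever $a\equiv1\pmod p$ and $a\not\equiv1\pmod{p^2}$.
\end{Lemma}
\begin{Proof}
The character $\chi$ is odd and distinct from $\omega^{-1}$. Iwasawa's construction (\cite{WAS}, paragraph 7.2) gives, for all $m\geq0$:
$$f(T,\theta)\equiv-\sum_{j=0}^{p^m-1}S\Big(\chi,\frac{(1+p)^{-j}}{p^{m+1}}\Big)(1+T)^j\pmod{(p,T^{p^m})}.$$
Let $k<p^m$. On $\mathbb F_p[[T]]$, the operator $(1+T)^k\frac1{k!}(\frac d{dT})^k$ commutes with multiplication by $T^{p^m}$, and it multiplies $(1+T)^j$ by $\binom jk$. The $(1+T)^j$ with $0\leq j<p^m$ form a basis of $\mathbb F_p[T]/(T^{p^m})$. So $\lambda_k(\theta)\geq p^m$ implies:
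$$\binom jkS\Big(\chi,\frac{(1+p)^{-j}}{p^{m+1}}\Big)\equiv0\pmod p\qquad(0\leq j<p^m).$$
For $k=m=1$, this is ii). For i), take $m=n+s$ and $j\equiv k\pmod{p^s}$. Then $\binom jk\equiv1\pmod p$, and $(1+p)^{-j}p^{-m-1}$ runs through $x+p^{-n}\Z_p$ modulo $\Z_p$.
\end{Proof}

\begin{Theorem}\label{Main}
For every prime $p\geq5$ and every integer $n$ with $1\leq n\leq p$:
$$\#\{\theta\mid\lambda'(\theta)\geq p^n\}\leq\frac p4\Big(1-\frac{\log n}{\log p}\Big)+O\Big(\frac{p\log\log p}{\log p}\Big).$$
\end{Theorem}
\begin{Proof}
We may suppose that $p$ is large. The left side does not increase with $n$, and for $n=\lfloor p/\log p\rfloor$ the main term is absorbed by the error term. So we may also suppose that $n\leq p/\log p$. Set $n'=\max(1,n-1)\geq n/2$.

For $d\in\mathcal D$, let $E_d$ be the number of $\theta$ such that $\lambda'(\theta)\geq p^n$ and $\theta\omega^{-1}$ has order $d$. By (\ref{sumR}), it suffices to prove that $E_d\leq R_d(n')$.

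If $n'\geq400\kappa_d^2(\log p)^2$, then $n'=n-1$. The bound follows from Lemma \ref{Link} i), with $k=s=1$, and Proposition \ref{Orbit}.

Otherwise, take a complex character $\psi$ of order $d$, and take $z=S(\psi,a/p^2)\neq0$ as in Lemma \ref{One}. By Lemma \ref{Link} ii), $z$ is divisible by $E_d$ distinct primes above $p$. By (\ref{int}), it is integral at all the other primes, except at $\mathfrak p_{\omega^{-1}}$ when $d=p-1$, where its valuation is $-2$. The arithmetic-geometric mean inequality and (\ref{bessel}) give:
$$p^{E_d-2\epsilon_d}\leq|N_{K_d/\Q}(z)|\leq\Big(\frac{\|z\|^2}{\varphi(d)}\Big)^{\varphi(d)/2}\leq(p\kappa_d)^{\varphi(d)/2}.$$
In the present case $p\kappa_d\leq400\kappa_d^3\,p(\log p)^2/n'$, and so again $E_d\leq R_d(n')$.
\end{Proof}

\begin{Corollary}
Fix $0<\alpha<1$ and $A>0$, and let $p\to\infty$.\par
\noindent i) We have $\lambda'(\theta)<p$ with at most $\frac p4+O(\frac{p\log\log p}{\log p})$ exceptions.\par
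\noindent ii) We have $\lambda'(\theta)<\exp(p^\alpha)$ with at most $(1-\alpha)\frac p4+O(\frac{p\log\log p}{\log p})$ exceptions.\par
\noindent iii) We have $\lambda'(\theta)<\exp(p/(\log p)^A)$ with $O_A(\frac{p\log\log p}{\log p})$ exceptions.
\end{Corollary}
\begin{Proof}
Apply Theorem \ref{Main} with $n=1$, $n=\lfloor p^\alpha/\log p\rfloor$ and $n=\lfloor p/(\log p)^{A+1}\rfloor$ respectively.
\end{Proof}

\begin{Theorem}\label{All}
There is an absolute constant $C$ such that $\lambda'(\theta)<C^{\varphi(p-1)}$ for all $p\geq5$ and all $\theta$.
\end{Theorem}
\begin{Proof}
Let $n_1=\lceil50\varphi(p-1)/\log p\rceil$. For large $p$, Lemma \ref{Link} i) and Proposition \ref{Empty} give:
$$\lambda'(\theta)<p^{n_1+1}\leq p^2\exp(50\varphi(p-1))\leq\exp(51\varphi(p-1)).$$
Only finitely many pairs $(p,\theta)$ remain, and for these $\lambda'(\theta)$ is finite by \cite{AN1}.
\end{Proof}

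\begin{Corollary}\label{Mean}
$$\frac2{p-3}\sum_\theta\log(1+\lambda'(\theta))\ll\varphi(p-1)\frac{\log\log p}{\log p}.$$
\end{Corollary}
\begin{Proof}
We may suppose that $p$ is large. With $n_1$ as above:
$$\log(1+\lambda'(\theta))\leq\big(1+\#\{1\leq n\leq n_1\mid\lambda'(\theta)\geq p^n\}\big)\log p.$$
By Theorem \ref{Main}, the sum over $\theta$ is
$$\ll p\log p+p\sum_{n=1}^{n_1}\Big(\log\frac pn+\log\log p\Big)\ll p\,n_1\log\log p,$$
because $p/n_1\ll(\log p)^2$.
\end{Proof}

\section{Other results}

Propositions \ref{Orbit} and \ref{Empty} are uniform in $x$. They therefore also give a quantitative form of the non-vanishing of the higher derivatives proved in \cite{SUN}.

\begin{Theorem}
Let $p$ be large and let $k\geq1$.\par
\noindent i) For all $\theta$, we have $\lambda_k(\theta)<k\exp(51\varphi(p-1))$.\par
\noindent ii) For $2\leq n\leq p$, uniformly in $k$:
$$\#\{\theta\mid\lambda_k(\theta)\geq kp^{n+1}\}\leq\frac p4\Big(1-\frac{\log n}{\log p}\Big)+O\Big(\frac{p\log\log p}{\log n}\Big).$$
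\end{Theorem}
\begin{Proof}
Choose $s$ such that $k<p^s\leq pk$. By Lemma \ref{Link} i), if $\lambda_k(\theta)\geq kp^{n+1}$, then $\theta\omega^{-1}\in\mathcal B(x,n)$, where $x$ does not depend on $\theta$. With $n=n_1$, Proposition \ref{Empty} gives i).

For ii), we may suppose as before that $n\leq p/\log p$. We may also suppose that $n\geq(\log p)^8$, since otherwise the error term is $\gg p$. The orders $d$ with $400\kappa_d^2(\log p)^2\leq n$ are covered by Proposition \ref{Orbit} and (\ref{sumR}). The other orders satisfy $\kappa_d>n^{1/4}$, so by (\ref{kappa}) they account for $O(p\log\log p/\log n)$ characters.
\end{Proof}

\end{document}
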